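\documentclass{article}
\usepackage{amsmath,amssymb}

\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\D{{\cal D}}
\def\tD{\widetilde{\cal D}}
\def\cL{{\cal L}}
\def\fD{{\mathfrak D}}
\def\fm{{\mathfrak m}}
\def\proof{\noindent{\bf Proof.}\quad}
\def\qed{\hfill$\square$\medskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{ex}[theo]{Example}

\begin{document}

\begin{center}
{\Large The first homology of the group of equivariant diffeomorphisms for compact Lie groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent{\bf\small Abstract}

\medskip
Let $V$ be a representation space of a compact Lie group $G$. If $V^G\neq0$, we show that every element of the equivariant diffeomorphism group $\D_G(V)$ is a product of two commutators. If $V^G=0$, we show that $H_1(\D_G(V))$ is the quotient of an explicit vector space by a lattice of periods. The lattice vanishes when $G$ is connected, and we compute its rank when $G$ is finite and acts freely on the unit sphere. This extends a theorem of Abe and Fukui from finite groups to all compact Lie groups and corrects its second half. We apply the result to arbitrary smooth $G$-manifolds.

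\section{Introduction}

For a compact Lie group $G$ and a smooth $G$-manifold $M$, let $\D_G(M)$ be the group of end points of compactly supported equivariant isotopies of the identity. Its first homology $H_1(\D_G(M))$ is its abelianization as an abstract group. When $G$ is trivial, this vanishes by the theorem of Thurston \cite{Th}. It also vanishes for free actions with orbit space of positive dimension, by Banyaga \cite{B} and by Abe and Fukui \cite{AF1}. Uniform perfectness for free actions and for bundles is studied in \cite{F} and \cite{FY}. Actions with a codimension one orbit are treated in \cite{AF2}, and torus actions are considered in \cite{A}.

Our starting point is the main theorem of Abe and Fukui \cite[Theorem 2.1]{AF3}, on a representation space $V$ of a finite group $G$. It asserts that $\D_G(V)$ is perfect if $V^G\ne0$, and that the derivative at the origin induces an isomorphism $H_1(\D_G(V))\to H_1(Aut_G(V)_0)$ if $V^G=0$.

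In this paper we remove the finiteness of $G$. When $V^G\neq0$ we also obtain the bound $2$ for the commutator length. When $V^G=0$ the assertion has to be changed, since it fails already for $\Z_3$ acting on $\C$: the rotation angle at the origin is a real number, and not only a number modulo $2\pi$. We prove that the derivative does induce an isomorphism on the first homology of the universal covering groups. Hence $H_1(\D_G(V))$ is a vector space divided by a lattice $\Lambda$, which records how a loop in $\D_G(V)$ can turn the tangent space at the origin. The same description holds for every smooth $G$-manifold, with one summand for each isolated orbit.

The proof uses no induction on orbit types. We factor an isotopy into isotopies along finitely many nowhere vanishing invariant vector fields, and apply the theorem of Rybicki \cite{R} and Tsuboi \cite{Ts1} on leaf preserving diffeomorphisms. Factorization along foliations was used in \cite{HRT} and \cite{M} to prove perfectness in the non-equivariant case, and our flows with variable times are related to the bi-submersions of Androulidakis and Skandalis \cite{AnS}. At an isolated orbit we use Sternberg's linearization of a contraction \cite{St}, as Abe and Fukui do.

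Next we study $\Lambda$. We prove that $\Lambda=0$ for every connected $G$, which gives a closed formula for $H_1(\D_G(V))$. One may then expect that $\Lambda$ always vanishes. This is false for $\Z_7$. We compute the rank of $\Lambda$ for every finite group acting freely on $V\setminus\{0\}$, that is, for every isolated orbifold singularity. For groups of prime order, the arithmetic involved is due to Ewing \cite{E}, and Schultz \cite{Schu} and Wang \cite{Wa} combined it with surgery to construct exotic actions. We adapt their method and add pseudo-isotopy theory to obtain loops of diffeomorphisms. For the remaining disconnected groups we prove an upper bound for the rank of $\Lambda$, but we do not determine the rank in general.

In \S2 we state the main theorems and work out some examples. Theorem \ref{main} is proved in \S3 and applied to $G$-manifolds in \S4. In \S5 and \S6 we prove Theorem \ref{periods}, which concerns $\Lambda$.

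\section{The first homology of $\D_G(V)$ and some examples}

Throughout, $G$ is a compact Lie group and smooth means $C^\infty$. A {\it $G$-isotopy} of a $G$-manifold $M$ without boundary is a smooth family $f_t$ $(0\le t\le1)$ of equivariant diffeomorphisms with $f_0=1$, all supported in one compact set. It is a {\it loop} if $f_1=1$. Let $\tD_G(M)$ be the group of $G$-isotopies modulo smooth compactly supported homotopy with fixed end points. The product is pointwise composition, which is homotopic to concatenation. Conjugation by an element of $\tD_G(M)$ depends only on its end point. The group $\D_G(M)$ is the quotient of $\tD_G(M)$ by the classes of loops. We put $[a,b]=aba^{-1}b^{-1}$.

Suppose that $V^G=0$, and write $V=\bigoplus_{i=1}^dk_iV_i$ with $V_i$ irreducible and pairwise inequivalent and $k_i>0$. By Schur's lemma, the identity component $A=Aut_G(V)_0$ of the group of equivariant linear automorphisms is a product of $d$ groups. The $i$-th is $GL_+(k_i,\R)$, $GL(k_i,\C)$ or $GL(k_i,{\bf H})$, according as $End_G(V_i)$ is $\R$, $\C$ or ${\bf H}$. Let the complex case occur exactly for $i\le d_2$. For these $i$ we fix an invariant complex structure on $V_i$, with character $\chi_i$.

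Let $\tilde A$ be the universal covering group of $A$. The functions $\log|\det|$ on the $d$ factors and $\frac1{2\pi}\arg\det_\C$ on the first $d_2$ factors give
$$H_1(\tilde A)=\R^d\times\R^{d_2},\qquad H_1(A)=\R^d\times(\R^{d_2}/\Z^{d_2}).$$
In particular a loop in $A$ has a {\it degree} $\lambda\in\Z^{d_2}$. The derivative at $0$ defines homomorphisms $\fD:\D_G(V)\to A$ and $\widetilde\fD:\tD_G(V)\to\tilde A$. The {\it period} of a loop $f_t$ in $\D_G(V)$ is the degree of $df_t(0)$. The periods form a subgroup $\Lambda\subset\Z^{d_2}$, whose rank we denote by $r$.

\begin{theo}\label{main}
Let $V$ be a representation space of a compact Lie group $G$.

$(1)$ If $V^G\ne0$, then every element of $\tD_G(V)$, and hence of $\D_G(V)$, is a product of two commutators.

$(2)$ If $V^G=0$, then $\widetilde\fD$ is onto and every element of its kernel is a product of three commutators in $\tD_G(V)$. Consequently $H_1(\tD_G(V))\cong\R^{d+d_2}$ and
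$$H_1(\D_G(V))\cong\R^d\times(\R^{d_2}/\Lambda)\cong\R^{d+d_2-r}\times U(1)^r.$$
The map $\fD_*:H_1(\D_G(V))\to H_1(A)$ is onto with kernel $\Z^{d_2}/\Lambda$.
\end{theo}

To describe $\Lambda$, we attach to $\lambda\in\Q^{d_2}$ the class function
$$\chi_\lambda=\sum_{i=1}^{d_2}\lambda_i(\chi_i-\bar\chi_i).$$
It determines $\lambda$, because the $\chi_i$ and $\bar\chi_i$ are distinct irreducible characters.

\begin{theo}\label{periods}
Suppose that $V^G=0$.

$(1)$ Every $\lambda\in\Lambda$ satisfies $\chi_\lambda(g)=0$ if $g$ fixes a non-zero vector, and $\chi_\lambda(g^2)=\chi_\lambda(g)$ if $g$ has odd order.

$(2)$ If $G$ is connected, or if $G$ is finite and $|G|$ divides $2^j+1$ for some $j\ge1$, then $\Lambda=0$.

$(3)$ If $G$ is finite and acts freely on $V\setminus\{0\}$, then $\Lambda\otimes\Q$ is exactly the space of $\lambda\in\Q^{d_2}$ such that
$$\begin{array}{ll}
\chi_\lambda(g^2)=\chi_\lambda(g)&\mbox{if the order of $g$ is odd},\\
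\chi_\lambda(g)=0&\mbox{if the order of $g$ is divisible by $4$}.
\end{array}\eqno(2.1)$$
\end{theo}

The two theorems give at once the following.

\begin{cor}
If $G$ is connected and $V^G=0$, then $H_1(\D_G(V))\cong\R^{d+d_2}$.
\end{cor}

Now let $\Z_m$ $(m\ge3)$ act freely on $V\setminus\{0\}$, and let $R\subset(\Z/m)^*$ be the set of weights of $V\otimes\C$. Let $m'$ be the odd part of $m$, and let $J\subset(\Z/m)^*$ be the subgroup of elements congruent to a power of $2$ modulo $m'$.

\begin{cor}\label{cyclic}
We have $H_1(\D_{\Z_m}(V))\cong\R^{|R|-r}\times U(1)^r$. Here $r=0$ if $-1\in J$, and otherwise $2r$ is the number of cosets of $J$ contained in $R$.
\end{cor}

\proof We have $d=d_2=|R|/2$. The Fourier coefficients of the $\chi_\lambda$ are the odd functions $c:\Z/m\to\Q$ supported in $R$. The second condition in (2.1) says that $\chi_\lambda$ is supported on the elements of order dividing $2m'$. This means that, for units $b$, the value $c_b$ depends only on $b$ modulo $m'$. The first condition then says that this function on $(\Z/m')^*$ is invariant under multiplication by $2$. Thus $\Lambda\otimes\Q$ is the space of odd $J$-invariant functions supported in $R$. \qed

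\begin{ex}
Let $\Z_7$ act on $\C^3$ with weights $1,2,4$. Then $H_1(\D_{\Z_7}(\C^3))\cong\R^5\times U(1)$.
\end{ex}

\proof Here $R=(\Z/7)^*$ and $J=\{1,2,4\}$, so $r=1$. \qed

\begin{ex}
Let $\Z_m$ $(m\ge3)$ act on $\C$ by rotations. Then $H_1(\D_{\Z_m}(\C))\cong\R^2$, and $\fD_*$ is not injective.
\end{ex}

\proof Here $R=\{\pm1\}$, so $r=0$ by Corollary \ref{cyclic}. Since the example contradicts \cite[Theorem 2.1(2) and Example 2.4]{AF3}, we also check the last assertion directly. For $f\in\D_{\Z_m}(\C)$ the derivative $df(0)$ is complex linear. Hence $f(z)/z$ extends to a continuous map $\C\to\C^*$ which equals $1$ near infinity. Let $\ell_f$ be its logarithm vanishing near infinity. Then $\ell_{fh}=\ell_f\circ h+\ell_h$, so $f\mapsto\ell_f(0)$ is a homomorphism to $\C$. Let $\kappa$ be a smooth function equal to $1$ near $0$ and to $0$ near infinity. The twist $z\mapsto e^{2\pi i\kappa(|z|)}z$ lies in $\ker\fD$, but the homomorphism takes the value $2\pi i$ on it. \qed

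This twist is the identity near $0$, but it is not isotopic to the identity with support away from $0$. That possibility is overlooked in the proof of \cite[Proposition 3.4]{AF3}.

\section{Proof of Theorem \ref{main}}

We use the following two results.

\begin{theo}[Schwarz \cite{Schw}; Malgrange, see \cite{P}]\label{inv}
Let $W,W'$ be representation spaces of a compact Lie group $H$, and let $H$ act trivially on $\R^k$.

$(1)$ If $p=(p_1,\dots,p_m)$ generates the invariant polynomials on $W$, then every smooth invariant function on $W\times\R^k$ has the form $\beta(p(w),y)$ with $\beta$ smooth.

$(2)$ There are equivariant polynomial maps $z_1,\dots,z_l:W\to W'$ such that every smooth equivariant map $W\times\R^k\to W'$ has the form $\sum c_j(w,y)z_j(w)$ with $c_j$ smooth and invariant.
\end{theo}

\begin{theo}[Rybicki \cite{R}, Tsuboi \cite{Ts1}]\label{leaf}
The group $\cL(\R^m)$ of compactly supported smooth diffeomorphisms of $\R^m\times\R$ of the form $(y,u)\mapsto(y,u+\beta(y,u))$ is perfect.
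\end{theo}

We need the fragmentation lemma (cf.\ \cite{AF1}) for isotopies. For $G$-isotopies $f_t$ and a subdivision of $[0,1]$, the class of $f_t$ is the product of the classes of $f_tf_{t_i}^{-1}$ $(t_i\le t\le t_{i+1})$. So in proving that certain elements generate $\tD_G(M)$, we may work on short time intervals.

\begin{lem}\label{frag}
If $\{U_j\}$ is a covering of $M$ by invariant open sets, then the images of the groups $\tD_G(U_j)$ generate $\tD_G(M)$.
\end{lem}

\proof Let $f_t$ be generated by the vector field $Y_t$. Choose finitely many invariant functions $\rho_j$, compactly supported in members $U_j$ of the covering, whose sum is $1$ on the support of $Y$. Let $f^j_t$ be the flow of $(\rho_1+\dots+\rho_j)Y_t$ starting at time $t_0$. Then $(f_t^{j-1})^{-1}f^j_t$ is generated by $(f_t^{j-1})^*(\rho_jY_t)$. This is compactly supported in $U_j$ for $|t-t_0|\le\varepsilon$, with $\varepsilon>0$ independent of $t_0$. The product of these isotopies is $f_tf_{t_0}^{-1}$. \qed

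Let $H$ be a closed subgroup of $G$, let $W$ be a representation space of $H$, and put $N=G\times_HW$. Let $\fm$ be the orthogonal complement of the Lie algebra of $H$ for an $Ad$-invariant inner product. Invariant vector fields on $N$ correspond to $H$-maps $(\alpha,\beta):W\to\fm\oplus W$, the value at $[g,w]$ being
$$\frac{d}{dt}\Big|_{t=0}\,[g\exp t\alpha(w),\,w+t\beta(w)].$$
Let $G$ act trivially on $\R$. Denote by $\cL_G(N)$ the group of compactly supported diffeomorphisms $(x,u)\mapsto(x,u+b(x,u))$ of $N\times\R$ with $b$ invariant.

\begin{lem}\label{line}
$\cL_G(N)$ is perfect.
\end{lem}

\proof Choose $p$ as in Theorem \ref{inv} with $p_1=|w|^2$. It defines a proper invariant map $p:N\to\R^m$, and $\beta\mapsto\beta(p(x),u)$ defines a homomorphism $\cL(\R^m)\to\cL_G(N)$. By Theorem \ref{leaf} it suffices to show that this is onto.

Given $b$, write $b(x,u)=\beta(p(x),u)$. After multiplying by a cut-off function, we may assume that $\beta$ has compact support. The set of $y$ such that $\partial_u\beta(y,u)>-1$ for all $u$ is open and contains the closed set $p(N)$. Multiply $\beta$ by a smooth function of $y$ with values in $[0,1]$, supported in this open set and equal to $1$ on $p(N)$. The result defines an element of $\cL(\R^m)$ with the required image. \qed

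The condition $\partial_ub>-1$ is convex. Hence two isotopies in $\cL_G(N)$ with the same end point are homotopic, and we obtain a homomorphism $\cL_G(N)\to\tD_G(N\times\R)$.

\begin{prop}\label{local}
$\tD_G(N\times\R)$ is perfect.
\end{prop}

\proof {\it First step.} We construct nowhere vanishing generators of the invariant vector fields. Apply Theorem \ref{inv}(2) with $W'=\fm\oplus W$ to obtain invariant vector fields $Z_1,\dots,Z_l$ on $N$. Divide $Z_j$ by $1+|Z_j|^2$, the norm being taken in a complete invariant metric. Then $Z_j$ has a complete flow $\zeta^j_s$. Put $Z_0=0$ and
$$X_j=\partial_u+Z_j\qquad(0\le j\le l).$$
Every invariant vector field on $N\times\R$ depending smoothly on parameters can be written as $\sum c_jX_j$, with $c_j$ invariant and smooth in all variables.

The flow of $X_j$ is $\phi^j_s(x,u)=(\zeta^j_s(x),u+s)$. The equivariant diffeomorphism $\Theta_j(x,u)=(\zeta^j_u(x),u)$ conjugates $\phi^0_s$ to $\phi^j_s$. By Lemma \ref{line}, the groups $\Theta_j\cL_G(N)\Theta_j^{-1}$ are perfect. It suffices to show that their images generate $\tD_G(N\times\R)$.

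{\it Second step.} For $a\in\R^{l+1}$ put $\Phi_a=\phi^l_{a_l}\circ\dots\circ\phi^0_{a_0}$. Then
$$\frac{\partial}{\partial a_i}\Phi_a(q)=X_{i,a}(\Phi_a(q)),\qquad X_{i,a}=(\phi^l_{a_l}\circ\dots\circ\phi^{i+1}_{a_{i+1}})_*X_i.$$
Since $X_{i,0}=X_i$, we have $X_{i,a}=X_i+\sum_ka_kX_{i,k,a}$ with invariant fields $X_{i,k,a}$ depending smoothly on $a$. Expanding these in the $X_j$, we get
$$X_{i,a}=\sum_jB_{ij}(a,\cdot)X_j,\qquad B_{ij}(0,\cdot)=\delta_{ij},$$
with $B_{ij}$ smooth and invariant.

Let $f_t$ be a $G$-isotopy, generated by $Y_t=\sum y_j(t,\cdot)X_j$. We may take the invariant functions $y_j$ to be supported in a compact invariant set $K$. For $q\in N\times\R$ and $t_0\in[0,1]$, consider the ordinary differential equation
$$\sum_i\dot a_i\,B_{ij}(a,\Phi_a(q))=y_j(t,\Phi_a(q))\quad(0\le j\le l),\qquad a(t_0)=0.$$
The matrix $B$ is invertible near $a=0$, and the solution is $a=0$ for $q\notin K$. By compactness there is a smooth solution $a(t,q)$ for $|t-t_0|\le\varepsilon$, with $\varepsilon$ independent of $q$ and $t_0$. By uniqueness it is invariant in $q$. The curve $\Phi_{a(t,q)}(q)$ is an integral curve of $Y_t$, so it equals $f_tf_{t_0}^{-1}(q)$.

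Put $F^{-1}_t=1$, where $-1$ is an index, and
$$F^i_t(q)=\phi^i_{a_i(t,q)}\circ\dots\circ\phi^0_{a_0(t,q)}(q)\qquad(0\le i\le l).$$
These maps are equivariant, and are the identity outside $K$ and for $t=t_0$. After decreasing $\varepsilon$, uniformly in $t_0$, they are diffeomorphisms. The isotopy $g^i_t=F^i_t\circ(F^{i-1}_t)^{-1}$ has the form $q\mapsto\phi^i_{b(t,q)}(q)$ with $b$ invariant and compactly supported. Hence it lies in $\Theta_i\cL_G(N)\Theta_i^{-1}$. Since $f_tf_{t_0}^{-1}=g^l_t\circ\dots\circ g^0_t$, the proposition follows. \qed

We call an orbit $Gx$ {\it isolated} if its slice representation $T_xM/T_x(Gx)$ has no non-zero vector fixed by $G_x$.

\begin{prop}\label{noiso}
$(1)$ If $M$ has no isolated orbit, then $\tD_G(M)$ is perfect.

$(2)$ For any $G$-manifold $P$, every element of $\tD_G(P\times\R)$ is a product of two commutators.
\end{prop}

\proof (1) By the slice theorem, each orbit has a neighborhood of the form $G\times_H(W\oplus\R)=N\times\R$. Apply Lemma \ref{frag} and Proposition \ref{local}.

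(2) We use the displacement argument of \cite{BIP} and \cite{Ts2}. By (1) we can write $f=c_1\cdots c_k$, where $c_j=[a_j,b_j]$ and all these isotopies are supported in a compact set $K$. Cutting off a translation of $\R$, choose $T\in\tD_G(P\times\R)$ such that the sets $T^j(K)$ $(0\le j\le k)$ are disjoint. Write $x^{(j)}=T^jxT^{-j}$ and put $U=\prod_{j=0}^{k-1}(c_{j+1}\cdots c_k)^{(j)}$. Isotopies with disjoint supports commute, so $[U,T]=f\prod_{j=1}^k(c_j^{-1})^{(j)}$. Therefore
$$f=[U,T]\,\Big[\prod_ja_j^{(j)},\ \prod_jb_j^{(j)}\Big].\eqno\square$$

Part (2) proves Theorem \ref{main}(1).

\medskip
Now suppose that $W^H=0$, so that the zero section $O$ of $N=G\times_HW$ is an isolated orbit. Let $C$ be the identity component of the centralizer of $H$ in $G$. Let $A_O$ be the group of bundle automorphisms
$$[g,w]\mapsto[gz^{-1},Bw]\qquad(z\in C,\ B\in Aut_H(W)_0).$$
It is the quotient of $C\times Aut_H(W)_0$ by a compact central subgroup, and its Lie algebra is $\fm^H\oplus End_H(W)$.

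Let $\mu_s$ be fibrewise multiplication by $s$. If an invariant vector field $Y$ corresponds to $(\alpha,\beta)$, then $\beta(0)\in W^H=0$, and $\mu_s^*Y$ corresponds to
$$(\alpha(sw),\ s^{-1}\beta(sw)).\eqno(3.1)$$
This extends smoothly to $s=0$, where it is the element $(\alpha(0),d\beta(0))$ of the Lie algebra of $A_O$. Thus a $G$-isotopy $f_t$ preserves $O$, and the induced automorphisms $df_t=\lim_{s\to0}\mu_s^{-1}f_t\mu_s$ of the normal bundle form a path in $A_O$. This defines $\widetilde\fD_O:\tD_G(N)\to\tilde A_O$.

\begin{prop}\label{iso}
$\widetilde\fD_O$ is onto, and every element of its kernel is a product of three commutators in $\tD_G(N)$.
\end{prop}

\proof Fix an invariant function $\rho:N\to[0,1]$ equal to $1$ for $|w|\le1$ and to $0$ for $|w|\ge2$. Given a path $a_t$ from $1$ in $A_O$, multiply its generating vector field by $\rho$. The resulting $G$-isotopy $\hat a_t$ equals $a_t$ near $O$. Hence $\widetilde\fD_O$ is onto.

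{\it First step.} Let $f_t$ represent an element of the kernel. Choose a smooth family $a_{s,t}$ in $A_O$ with $a_{1,t}=df_t$ and $a_{0,t}=a_{s,0}=a_{s,1}=1$. For each $s$, let $\hat a_{s,t}$ be the isotopy associated with the path $t\mapsto a_{s,t}$. Then
$$f_t\circ\hat a_{s,t}^{-1}\circ\hat a_{st,1}\qquad(0\le s\le1)$$
is a homotopy with fixed end points from $f_t$ to an isotopy inducing the identity on the normal bundle. So we may assume that $df_t=1$ for all $t$. The generator $Y_t$ then satisfies $\alpha_t(0)=0$ and $d\beta_t(0)=0$.

{\it Second step.} Put $\mu=\mu_{1/2}$. Let $u_{n,t}$ be the isotopy generated by $\rho\,(\mu^n)^*Y_t$. We claim that
$$h_t=\lim_{n\to\infty}u_{n,t}\circ\dots\circ u_{0,t}$$
is a $G$-isotopy. Indeed, $u_{n,t}$ is the time one map of the field $t\rho\,(\mu^n)^*Y_{\sigma t}$ with time variable $\sigma\in[0,1]$. As (3.1) is smooth in $s$ and vanishes at $s=0$, each derivative of this field with respect to $t$ and the point of $N$ is $O(2^{-n})$. Run the $n$-th field during the time interval $[n,n+1]$. We obtain a field with fixed compact support, all of whose $C^k$ norms are integrable over $[0,\infty)$. By the variational equations and Gronwall's inequality, its flow and the inverse of its flow converge in $C^\infty$, jointly with the parameter $t$. This proves the claim.

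Since $|\beta_t(w)|=O(|w|^2)$, along the $n$-th field the function $\log|w|$ changes at a rate $O(2^{-n})$. So trajectories starting near $O$ never leave $\{\rho=1\}$. On a neighborhood of $O$ independent of $n$ and $t$, we therefore have
$$u_{n,t}\circ\dots\circ u_{0,t}=(\mu^{-n}f_t\mu^n)\cdots(\mu^{-1}f_t\mu)f_t=\mu^{-n-1}(\mu f_t)^{n+1}.$$
Passing to the limit gives $h_t\mu f_t=\mu h_t$, that is, $f_t=[\mu^{-1},h_t^{-1}]$ near $O$ for all $t$.

Choose $\psi\in\D_G(N)$ equal to $\mu$ near $O$. The isotopy $[\psi^{-1},h_t^{-1}]$ represents a commutator in $\tD_G(N)$. The isotopy $f_t[\psi^{-1},h_t^{-1}]^{-1}$ is compactly supported in $N\setminus O$, which is the product of the unit sphere bundle with $\R$. By Proposition \ref{noiso}(2) it represents a product of two commutators. \qed

\noindent{\bf Proof of Theorem \ref{main}(2).}\quad Take $H=G$ and $W=V$ in Proposition \ref{iso}. Then $A_O=A$, and $\widetilde\fD$ induces $H_1(\tD_G(V))\cong H_1(\tilde A)=\R^d\times\R^{d_2}$. The group $H_1(\D_G(V))$ is the quotient of this by the image of the loops, which is $0\times\Lambda$. \qed

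\section{Application to $G$-manifolds}

Let $M$ be a smooth $G$-manifold. For an isolated orbit $O=G/H$ with slice representation $W$, put $E_O=H_1(\tilde A_O)$. This is the abelianization of the Lie algebra $\fm^H\oplus End_H(W)$, where $\fm^H$ is the Lie algebra of $N_G(H)/H$. So $E_O$ is a real vector space with
$$\dim E_O=\dim\mbox{center}\,(N_G(H)/H)_0+d(W)+d_2(W).$$
The commutator subgroup of $C\times Aut_H(W)_0$ is closed, and hence so is that of $A_O$. Thus the image $\Gamma_O$ of $\pi_1(A_O)$ in $E_O$ is discrete.

In a tubular neighborhood of any orbit, the radial vector field shows that no other orbit is isolated. Hence a compact set meets only finitely many isolated orbits, and the derivatives along these orbits define a homomorphism $\Psi:\tD_G(M)\to\bigoplus_OE_O$. Let $\Lambda(M)\subset\bigoplus_O\Gamma_O$ be the image of the loops.

\begin{theo}\label{global}
For every compact Lie group $G$ and every smooth $G$-manifold $M$, the map $\Psi$ induces isomorphisms
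$$H_1(\tD_G(M))\cong\bigoplus_OE_O,\qquad H_1(\D_G(M))\cong\Big(\bigoplus_OE_O\Big)\Big/\Lambda(M),$$
where $O$ runs over the isolated orbits.
\end{theo}

\proof Cover $M$ by tubular neighborhoods $N_O$ of the isolated orbits and by the complement of these orbits. By Lemma \ref{frag} and Proposition \ref{noiso}(1), the first map in
$$\bigoplus_OH_1(\tD_G(N_O))\longrightarrow H_1(\tD_G(M))\stackrel{\Psi_*}{\longrightarrow}\bigoplus_OE_O$$
is onto. The composition is an isomorphism by Proposition \ref{iso}. Hence $\Psi_*$ is an isomorphism, and we divide by the loops. \qed

\begin{cor}
If $M$ is connected and the action is not transitive, then $\D_G(M)$ is perfect if and only if there is no isolated orbit.
\end{cor}

\proof Every slice representation is non-zero, so $E_O\neq0$ for each isolated orbit $O$. As $\Gamma_O$ is discrete, $E_O/\Gamma_O\ne0$, and this is a quotient of $H_1(\D_G(M))$. \qed

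For example, let $U(1)$ act on $S^3\subset\C^2$ with weights $1,2$. There is one isolated orbit, with $E_O\cong\R^2$ and $\Gamma_O\cong\Z$. The action itself is a loop with non-zero image in $\Gamma_O$. Hence $H_1(\D_{U(1)}(S^3))\cong\R\times U(1)$, in agreement with \cite[Theorem 7.2]{AF3}.

\section{Proof of Theorem \ref{periods} (1) and (2)}

Let $\gamma$ be a loop in $A$ of degree $\lambda$, and let $g\in G$. For $\zeta\in\C$, let $c_\zeta=c_\zeta(g)$ be the winding number of the determinant of $\gamma$ on the $\zeta$-eigenspace of $g$ in $V\otimes\C$. It is $0$ if $\zeta$ is not an eigenvalue, and $c_{\bar\zeta}=-c_\zeta$. Computing the trace on each isotypical component, we find
$$\sum_\zeta c_\zeta\,\zeta^j=\frac1{2\pi i}\int_0^1{\rm tr}\,(g^j\gamma_t^{-1}\dot\gamma_t)\,dt=\chi_\lambda(g^j)\qquad(j\in\Z).\eqno(5.1)$$
So the $c_\zeta$ depend only on $\lambda$ and $g$. If neither $1$ nor $-1$ is an eigenvalue of $g$, put
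$$\sigma_\lambda(g)=\sum_\zeta\frac{c_\zeta}{\zeta-\zeta^{-1}},$$
the sum being over the eigenvalues. Let $\xi_\gamma$ be the $G$-vector bundle over $S^2$ with clutching function $\gamma$. For a suitable orientation of $S^2$, the $c_\zeta$ are the Chern numbers of the eigenbundles of $g$ in $\xi_\gamma\otimes\C$.

We recall the $G$-signature theorem \cite[Theorem 6.12]{AS}. Let $g$ be an orientation preserving diffeomorphism of finite order of a closed oriented manifold $E$ of even dimension. The number ${\rm Sign}(g,E)$, defined by the action on the middle cohomology, is a sum of contributions of the components of the fixed point set. Suppose that a component $\Sigma$ is a $2$-sphere whose normal bundle is a sum of complex line bundles with Chern classes $x_j$, on which $g$ acts by $e^{i\theta_j}$, $0<\theta_j<\pi$. Up to sign, its contribution is
$$\Big\{\prod_j\coth\Big(x_j+\frac{i\theta_j}2\Big)\Big\}[\Sigma]=2i\prod_j\coth\frac{i\theta_j}2\cdot\sum_j\frac{x_j[\Sigma]}{\sin\theta_j}.\eqno(5.2)$$
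For the normal bundle $\xi_\gamma$, this is a non-zero constant times $\sigma_\lambda(g)$. If instead $g$ acts as $-1$ on the normal bundle, the class to be evaluated on $\Sigma$ is a multiple of the Euler class. The contribution then vanishes when the rank exceeds $2$.

\begin{lem}\label{sig}
Let $\lambda\in\Lambda$, and let $g$ be an element of finite order with neither $1$ nor $-1$ as an eigenvalue. Then, for every $k\ge1$, the sum of $c_\zeta/(\zeta-\zeta^{-1})$ over the eigenvalues with $\zeta^k=1$ vanishes. In particular $\sigma_\lambda(g)=0$.
\end{lem}

\proof Let $f_t$ be a loop with period $\lambda$. It preserves the fixed subspace $V'$ of $g^k$, which we may assume to have dimension $2n>0$. Use $f_t$ as a clutching function to form a smooth bundle $E$ over $S^2$ with fibre $V'\cup\{\infty\}$. Then $g$ acts on $E$, and its fixed point set consists of the sections at $0$ and $\infty$.

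If $n>1$, the middle cohomology of $E$ is zero. If $n=1$, then $g$ fixes the homology classes of the fibre and of the section at $\infty$. These form a basis, and the signature is zero since the fibre has self-intersection zero. In both cases ${\rm Sign}(g,E)=0$. The section at $\infty$ has trivial normal bundle and contributes nothing. The normal bundle of the section at $0$ has clutching function $df_t(0)|_{V'}$, so (5.2) gives the assertion. \qed

For prime $m$, the next lemma goes back to Ewing \cite{E}.

\begin{lem}\label{arith}
Let $m\geq3$, and let $c$ be an integer valued function on the primitive $m$-th roots of unity with $c_{\bar\zeta}=-c_\zeta$. Put $\sigma=\sum c_\zeta/(\zeta-\zeta^{-1})$.

$(1)$ If $m$ is odd, then $\sigma=0$ if and only if $c_{\zeta^2}=c_\zeta$ for all $\zeta$.

$(2)$ If $4$ divides $m$, then $\sigma=0$ if and only if $c_{-\zeta}=c_\zeta$ for all $\zeta$.
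\end{lem}

\proof Regard $c$ as a function on $(\Z/m)^*$, over which all sums below are taken. By Galois conjugation, $\sigma=0$ if and only if $\sum_bc_b\csc(2\pi ab/m)=0$ for all units $a$. Taking Fourier transforms, this means that
$$\Big(\sum_bc_b\bar\psi(b)\Big)\,S(\psi)=0,\qquad S(\psi)=\sum_a\psi(a)\csc\frac{2\pi a}m,$$
for all Dirichlet characters $\psi$ modulo $m$. The first factor vanishes for even $\psi$. For odd $\psi$, the partial fraction expansion of the cotangent and Dirichlet's theorem give
$$S_0(\psi):=\sum_a\psi(a)\cot\frac{\pi a}m=\frac{2m}{\pi}L(1,\psi)\ne0.$$
We now use $\csc x=\cot(x/2)-\cot x$.

If $m$ is odd, put $q=2$. Then $S(\psi)=(1-\bar\psi(q))S_0(\psi)$.

If $4$ divides $m$, put $q=1+m/2$, a unit of order $2$ with $\zeta^q=-\zeta$. Replacing $a$ by $qa$ changes the sign of $\csc(2\pi a/m)$ and preserves $\cot(2\pi a/m)$. So $S(\psi)=0$ if $\psi(q)=1$, and $S(\psi)=S_0(\psi)$ if $\psi(q)=-1$.

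In both cases, $\sigma=0$ if and only if the Fourier transform of $c$ is supported on the characters with $\psi(q)=1$. This is equivalent to $c_{qb}=c_b$ for all $b$. \qed

\noindent{\bf Proof of Theorem \ref{periods}(1).}\quad Let $f_t$ be a loop with period $\lambda$. If $gv=v\neq0$, then for each $s\geq0$ the loop $df_t(sv)$ commutes with $g$. It is constant for large $s$. Hence all $c_\zeta(g)$ vanish, and $\chi_\lambda(g^j)=0$ for all $j$.

It remains to treat $g$ of odd order without fixed vectors. By Lemma \ref{sig} and induction on $k$, the sum of $c_\zeta/(\zeta-\zeta^{-1})$ over the primitive $k$-th roots of unity vanishes for each odd $k\ge3$. Lemma \ref{arith} gives $c_{\zeta^2}=c_\zeta$ for all $\zeta$ of odd order. By (5.1), $\chi_\lambda(g^2)=\chi_\lambda(g)$. \qed

\noindent{\bf Proof of Theorem \ref{periods}(2).}\quad Let $\lambda\in\Lambda$. Suppose that $G$ is connected, with maximal torus $T$. Elements of odd order are dense in $T$, so $\chi_\lambda(g^2)=\chi_\lambda(g)$ on $T$. If a non-trivial character $\omega$ of $T$ occurred in $\chi_\lambda|_T$, then $\omega^2,\omega^4,\dots$ would all occur, which is impossible. Thus $\chi_\lambda|_T$ is constant and equal to $\chi_\lambda(1)=0$. Every element of $G$ is conjugate into $T$, so $\lambda=0$.

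If $|G|$ divides $2^j+1$, then $\chi_\lambda(g)=\chi_\lambda(g^{2^j})=\chi_\lambda(g^{-1})=-\chi_\lambda(g)$ for all $g$. Again $\lambda=0$. \qed

\section{Proof of Theorem \ref{periods} (3)}

Let $G$ be finite and act freely on the unit sphere $S(V)$. We regard $G$ as a subgroup of $O(V)$. The eigenvalues of an element of order $m$ are primitive $m$-th roots of unity. In particular an element of order $2$ is $-1$.

\begin{lem}\label{equiv}
An element $\lambda\in\Z^{d_2}$ satisfies $(2.1)$ if and only if $\sigma_\lambda(g)=0$ for all $g\neq\pm1$. If such a $\lambda$ is non-zero, then $\dim V$ is even and at least $6$.
\end{lem}

\proof Let $g\neq\pm1$ have order $m$. We combine Lemma \ref{arith} with Fourier inversion in (5.1). For odd $m$, we find that $\sigma_\lambda(g)=0$ if and only if $\chi_\lambda(g^{2j})=\chi_\lambda(g^j)$ for all $j$. If $4$ divides $m$, we find that $\sigma_\lambda(g)=0$ if and only if $\chi_\lambda(g^j)=0$ for all odd $j$. In the remaining case, $-g\in G$ has odd order and $\sigma_\lambda(g)=-\sigma_\lambda(-g)$. This proves the equivalence.

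Suppose that $\chi_\lambda(g)\ne0$. By (2.1), after replacing $g$ by $-g$ if necessary, $g$ has odd order greater than $1$. So $\dim V$ is even. Choose $\zeta$ with $c_\zeta\neq0$. Then $c_\zeta=c_{\zeta^2}=c_{\zeta^4}$, and $c$ takes the opposite value at the conjugates of these numbers. In particular $\zeta^3\ne1$, and $g$ has at least six distinct eigenvalues. \qed

By Lemmas \ref{sig} and \ref{equiv}, every period satisfies (2.1). Conversely, let $0\ne\lambda\in\Z^{d_2}$ satisfy (2.1). We must show that a positive multiple of $\lambda$ is a period.

Write $\dim V=2n\ge6$ and $I=[0,1]$. The manifold $L=S(V)/G$ is an orientable rational homology sphere of dimension $2n-1$, with $\pi_1(L)=G$ and $\pi_2(L)=0$. Choose a smooth loop $\gamma$ in $A\cap O(V)$ of degree $\lambda$, equal to $1$ near the ends of $I$. It defines a twist
$$\tau_\gamma:L\times I\to L\times I,\qquad\tau_\gamma(x,s)=(\gamma_sx,s).$$
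The isotopy class of $\tau_\gamma$ relative to the boundary depends homomorphically on the homotopy class of $\gamma$.

We use two further results.

(a) For finite $G$, the multisignature homomorphism from the surgery group $L^s_{2j}(\Z G)$ to the complex representation ring has finite kernel (Wall \cite[Chapter 13A]{W1}, \cite{W2}). On the obstruction of a normal map it is the difference of the $G$-signatures of the $G$-coverings.

(b) If $X$ is a compact connected smooth manifold of dimension at least $6$, with $\pi_1(X)=G$ finite and $\pi_2(X)=0$, then the group $\pi_0{\cal C}(X)$ of components of its pseudo-isotopy space is finite. Indeed, there is an exact sequence
$$Wh_1^+(G;\Z_2)\to\pi_0{\cal C}(X)\to Wh_2(G)$$
by Hatcher and Wagoner \cite{HW}, \cite[Theorem 3.1]{H} and Igusa \cite{I}. The first group is a quotient of $\Z_2[G]$. The last is a quotient of $K_2(\Z G)$, which is finite \cite[Chapter 7]{K}.

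\begin{prop}\label{twist}
A positive power of $\tau_\gamma$ is isotopic to the identity relative to the boundary.
\end{prop}

\proof We shall replace $\gamma$ by a positive power several times. This preserves (2.1).

{\it First step.} The equivariant self-maps of $S(V)$ are the sections of an oriented $S^{2n-1}$-bundle over $L$. By obstruction theory, the fundamental group of this section space is built from subquotients of the groups $H^p(L;\pi_{p+1}(S^{2n-1}))$. These are all finite, since $H^{2n-2}(L;\Z)$ is finite. So we may assume that there are maps $h_{s,t}:L\to L$, $(s,t)\in I^2$, with $h_{s,1}=\gamma_s$ and $h_{s,t}=1$ on the other three sides of the square.

The map $(x,s,t)\mapsto(h_{s,t}(x),s,t)$ is homotopic to the identity of $L\times I^2$, and is a diffeomorphism on the boundary. It thus defines an element $\eta$ of the smooth simple structure group ${\cal S}$ of $L\times I^2$ relative to the boundary. The group law is stacking in the variable $s$, so $k\eta$ arises in the same way from $\gamma^k$. If $\eta=0$, the boundary diffeomorphism extends over $L\times I^2$. This means that $\tau_\gamma$ is pseudo-isotopic to the identity.

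{\it Second step.} We show that $\eta$ has finite order. The surgery sequence \cite[Chapter 10]{W1}
$$L^s_{2n+2}(\Z G)\stackrel{\partial}{\longrightarrow}{\cal S}\longrightarrow[(L\times I^2)/(L\times\partial I^2),\,F/O]$$
is an exact sequence of groups. The last group is finite, because $\pi_j(F/O)$ is finite unless $4$ divides $j$, and $H^{4i-2}(L;\Q)=0$ for all $i$. So we may assume that $\eta=\partial y$.

Then there is a normal cobordism relative to the boundary, with obstruction $y$, from the identity of $L\times I^2$ to $\eta$. Glue $L\times D^2\times I$ along its side. We obtain a normal map $P\to L\times S^2\times I$ with obstruction $y$, where $P$ is a cobordism from $L\times S^2$ to $S(\xi_\gamma)/G$. The $G$-covering of the target has no middle cohomology. Hence the multisignature of $y$ is the $G$-signature of the $G$-covering $\tilde P$.

Attach the disk bundles $D(V)\times S^2$ and $D(\xi_\gamma)$ to $\tilde P$ to get a closed $G$-manifold $E$. The disk bundles have no middle cohomology, so ${\rm Sign}(g,\tilde P)={\rm Sign}(g,E)$ by additivity of the $G$-signature. For $g\neq1$, the fixed point set of $g$ in $E$ consists of the two zero sections. Both contribute zero. For $g\neq-1$ this follows from (5.2) and Lemma \ref{equiv}, and for $g=-1$ it holds because $2n>2$.

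Therefore the multisignature of $y$ is a rational multiple of the regular representation. If $n$ is even, the intersection form is skew-symmetric and this multiple is zero. If $n$ is odd, a generator of $L_{2n+2}(\Z)$ has multisignature $\pm8$ times the regular representation. In either case (a) shows that a positive multiple of $y$ comes from $L_{2n+2}(\Z)$. That group acts on ${\cal S}$ by connected sum with homotopy $(2n+1)$-spheres, which form a finite group. Hence $\eta$ has finite order.

{\it Third step.} We may now assume that $\tau_\gamma$ is pseudo-isotopic to the identity. Its isotopy class then lies in the image of the homomorphism $\pi_0{\cal C}(L\times I)\to\pi_0{\rm Diff}(L\times I\ {\rm rel}\ \partial)$. This image is finite by (b). \qed

\noindent{\bf Proof of Theorem \ref{periods}(3).}\quad By Proposition \ref{twist}, after replacing $\lambda$ by a positive multiple, we may assume that $\tau_\gamma$ is isotopic to the identity by an isotopy fixed near the boundary. Let $\kappa:[0,\infty)\to I$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
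$$f_t(v)=\gamma_{t\kappa(|v|)}\,v.$$
This is a $G$-isotopy with $df_t(0)=\gamma_t$. Its end point $f_1$ is supported in the shell $1\le|v|\le2$. There it covers the twist of a reparametrization of $\gamma$.

Lift an isotopy from this twist to the identity to the shell, starting at $f_1$. The lift is equivariant and fixed near the boundary, and so it ends at the identity. Following $f_t$ by this lift gives a loop in $\D_G(V)$ with period $\lambda$. \qed

\end{document}
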